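\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,parskip}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Ot}{\widetilde O}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\title{Sketching Language Models for Arbitrary Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Subset attribution asks for the output of a model after an arbitrary set of tokens or training examples is deleted. For a stable arithmetic circuit $\phi$, Gunn's sketch answers such queries to error proportional to $\eps$ at the cost of $\Ot(\eps^{-2})$ evaluations of $\phi$. Liaw, Mehta, Velegkas, and Zhou reduced this to $\Ot(\eps^{-1})$ for single deletions. We give a sketch for \emph{all} deletion sets that is computed in $\Ot(\size(\phi)\,\eps^{-5/4})+\poly(1/\eps)$ operations, assuming stability at a sufficiently large constant radius. At the radius used in the earlier work, the exponent is $1.94$. In contrast, we prove that predicting deletions of $d$ tokens requires $\Omega(\eps^{-2+2/d})$ calls to an oracle for forward and backward differentiation. Thus the exponent $2$ is optimal for black-box methods, and access to the circuit gives a polynomial speedup.

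Technically, we combine nested hashing with a sparse-grid expansion to replace each Taylor tensor by a few dense tensors with about $\eps^{-2}$ entries. We then compute these tensors without evaluating the circuit in all the corresponding directions. A forward pass and a backward pass, each carrying about $\eps^{-1}$ numbers per gate, are joined by fast matrix multiplication.
\end{abstract}

\tableofcontents

\section{Introduction}
What would a model have produced if a chosen part of its input had been missing? The input may be a prompt, as in context attribution~\cite{CSGM24}, or a training set, as in data attribution~\cite{IPE22}. We can always find out by running the computation again, but this is too expensive to do for every part of interest.

Formally, we describe the computation by a scalar \emph{measurement function} $\phi$ of $n$ downweights. Setting $w_i=0$ keeps the $i$-th token and setting $w_i=1$ deletes it, so the outcome after deleting $D\subseteq[n]$ is $\phi(\bm1_D)$. In \emph{subset attribution}, we preprocess $\phi$ into a small sketch from which $\phi(\bm1_D)$ can be predicted for any $D$. We say that a sketch with error $\eps$ has \emph{overhead} $\eps^{-\theta}$ if it is computed in $\Ot(\size(\phi)\,\eps^{-\theta})+\poly(1/\eps)$ operations. For a large model, this is the cost of the sketch in units of one evaluation.

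Two results are known under an assumption called \emph{stability}. Gunn~\cite{Gun26} handles arbitrary sets with overhead $\eps^{-2}$. Liaw, Mehta, Velegkas, and Zhou~\cite{LMVZ26} achieve overhead $\eps^{-1}$ for the leave-one-out (LOO) case $|D|=1$, and show that this is optimal in an oracle model. Single deletions cannot detect redundancy, however: if two passages each contain the answer, deleting either one may change nothing. This leaves two questions. Is the Monte Carlo rate $\eps^{-2}$ the true price of general deletion sets? And can an algorithm that looks inside the model beat an oracle lower bound, a possibility that \cite{LMVZ26} leave open? We show that $\eps^{-2}$ can be beaten, and that looking inside the model is the only way to do so.

\begin{center}
\fbox{\parbox{0.93\textwidth}{Our main result is a sketch for arbitrary deletion sets with overhead $\eps^{-5/4}$. No black-box method achieves any exponent below $2$.}}
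\end{center}

\subsection{Our Contributions}

\paragraph{Stability.}
Let $T^{(r)}=\frac1{r!}D^r\phi(\bm0)$ be the degree-$r$ Taylor tensor of $\phi$. As in \cite{Gun26,LMVZ26}, $\phi$ is \emph{$\alpha$-stable} if $\norm{T^{(r)}}_F\le\alpha(B)/B^r$ for all $B>0$ and $r\ge1$. Informally, $\phi$ is \emph{stable} if $\alpha(B)=O(1)$ for each constant $B$. A prediction of $\phi(\bm1_D)$ has \emph{error $\eps$ at radius $B$} if it is within $\eps\,\alpha(B\sqrt{|D|})$ of the truth. For a stable function and sets of bounded size, this is error $O(\eps)$ at any constant radius. The guarantee in \cite{LMVZ26} is stated at radius $4$.

\begin{theorem}[Informal; see Theorems~\ref{thm:main} and~\ref{thm:lower}]
For subset attribution with error $\eps$ and constant failure probability per set,
\begin{itemize}
\item there is a sketch with overhead $\eps^{-5/4}$ at every sufficiently large constant radius;
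\item there is a sketch with overhead $\eps^{-1.94}$ at radius $4$, and one with exponent below $2$ at every radius greater than $2$;
\item at every radius and for every fixed $d\ge2$, an algorithm in the oracle model of \cite{LMVZ26} needs $\Omega(\eps^{-2+2/d})$ calls to handle sets of size $d$.
\end{itemize}
\end{theorem}

Since $5/4<4/3$, the two models separate already for three deleted tokens. Neither bound uses a complexity-theoretic hypothesis.

\paragraph{Technical Contributions.}
The algorithm has two parts. The first is a linear sketch of a tensor that has nearly the variance of a random projection, but consists of a few \emph{dense} subtensors in hashed coordinates. The second is an exact algorithm for such subtensors (Theorem~\ref{thm:mixed}). As a special case, for fixed $r$ it computes all order-$r$ partial derivatives of an $n$-input circuit $f$ in $O(\size(f)\,n^{5r/8})+n^{O(r)}$ operations. Nesting forward and backward differentiation costs $\Theta(\size(f)\,n^{r-1})$.

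\paragraph{Limitations.}
As in \cite{LMVZ26,IE25}, the measurement is fixed before sketching, whereas Gunn's scheme also allows it to be chosen afterwards. Our results are asymptotic and we report no experiments. For exponent $5/4$, both the radius and the degree of the additive polynomial are large constants; Section~\ref{sec:algorithm} gives variants with small additive terms. We do not determine the best exponent with circuit access. We show only that an exponent below $1$ would speed up the computation of arbitrary Hessians (Proposition~\ref{prop:hessian}).

\subsection{Related Works}

\paragraph{Attribution.}
Subset effects are commonly predicted by linear surrogates~\cite{IPE22,CSGM24} or by a first-order expansion~\cite{IE25}. These methods do not capture interactions between deletions. Kang et al.~\cite{KEB24} recover interactions that are sparse and randomly located. The closest works to ours are \cite{Gun26,LMVZ26}. We use their model and their assumption, and we use Gunn's estimator for the high Taylor degrees. To our knowledge, $2$ was the best known exponent for general sets.

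\paragraph{Tensor Sketching.}
Our hash matrices are CountSketch matrices~\cite{CCF02}, and sketching each index of a tensor separately is a standard idea~\cite{INRZ21}. The way we combine resolutions is Smolyak's sparse-grid construction~\cite{Smo63}, as used in multi-index Monte Carlo~\cite{HNT16}. For matrices, Hutch++~\cite{MMMW21} is an earlier example of improving $\eps^{-2}$ to $\eps^{-1}$.

\paragraph{Differentiation and Algebraic Algorithms.}
Higher derivative tensors are usually assembled from many directional derivatives~\cite{GUW00}. Recovering high-order terms from low-order forward and adjoint data is the principle behind Wigner's $2n+1$ rule (see \cite{HJ88}) and adjoint error correction~\cite{PG00}. The decomposition it gives for circuits is a weighted form of one step of depth reduction~\cite{VSBR83}. With classical matrix multiplication bounds~\cite{LR83}, it suffices for any exponent above $4/3$. To reach $5/4$ we use Hrube\v s's anticommuting matrices~\cite{Hru24} and Uzna\'nski's rectangular bounds~\cite{Uzn26}, which extend OpenAI's bound $\omega\le9/4$~\cite{Ope26}. That step splits a sum into two parts that are cheap under different groupings of the factors. The same strategy drives the hyperclique algorithm of Alman, Li, Pant, Pratt, and Williams~\cite{ALPPW26}.

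\section{Technical Overview}
Stability lets us truncate the Taylor expansion and treat each degree separately. In this overview we fix a constant degree $r$ and a tensor $T=T^{(r)}$ with $\norm T_F\le1$. We want to predict $T[\bm x^{\otimes r}]$ for a unit vector $\bm x$ that is revealed after sketching. We ignore logarithmic factors.

\subsection{Sketching by Evaluation}
Gunn stores $T[\bm g^{\otimes r}]$ for $\eps^{-2}$ random directions $\bm g$, at one pass through the circuit per direction. Liaw et al.\ observe that one pass can return the whole vector $T[\cdot,\bm g^{\otimes(r-1)}]$. This reduces the variance except on about $1/\eps$ tokens, whose LOO values they compute exactly. For deletion sets of size $d$, those tokens span about $\eps^{-d}$ sets, which is too many to evaluate.

\subsection{Our Approach}

\paragraph{Merging Tokens.}
Hash the tokens into $K$ buckets with random signs, and let $H$ be the resulting $K\times n$ matrix. Then $H^\top H\bm x$ estimates $\bm x$ with variance $O(1/K)$ in each direction. Using one hash per index compresses $T$ to a $K_1\times\dots\times K_r$ tensor, which we call a \emph{core}. A single core is a poor sketch. Its variance can be as large as $\sum_t1/K_t$, so it would need $\eps^{-2r}$ entries.

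We instead use nested hashes with $1,2,4,\dots$ buckets and write $\bm x$ as a telescoping sum in every index. The term with levels $j_1,\dots,j_r$ has mean square $O(2^{-\sum_tj_t})$ and is determined by a core with $2^{\sum_tj_t}$ entries. We may therefore discard every term whose core has more than $M\approx\eps^{-2}$ entries.

\begin{example}
For $r=3$, the retained cores include the shapes $\eps^{-2}\times1\times1$ and $\eps^{-2/3}\times\eps^{-2/3}\times\eps^{-2/3}$. Backpropagation handles one index for free. It computes the first core in $O(1)$ passes, but needs $\eps^{-4/3}$ passes for the second. For large $r$, the balanced core needs almost $\eps^{-2}$ passes.
\end{example}

\paragraph{Meeting in the Middle.}
A core is a tensor of mixed derivatives with respect to $r$ blocks of variables. Call a set of blocks \emph{heavy} if the product of their sizes exceeds $\sqrt M$. We run one forward pass and one backward pass, and at each gate we discard the derivatives with respect to heavy sets. Any two heavy sets overlap, so two discarded terms never interact. Their total effect on the output is therefore given \emph{exactly} by a first-order correction. This correction consists of sums
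\[
 \sum_{\text{product gates }v}\bm p_v\otimes\bm q_v\otimes\bm u_v,
\]
where $\bm p_v,\bm q_v$ come from the forward pass, $\bm u_v$ comes from the backward pass, and each vector has length at most $\sqrt M$.

\paragraph{Summing over Gates.}
Unlike the gates of the circuit, these terms do not depend on one another and can be processed in bulk. Merging the two shortest vectors turns the sum into a matrix product with a long inner dimension, which costs about $M^{2/3}=\eps^{-4/3}$ per gate. An anticommutation identity lowers this to $M^{5/8}=\eps^{-5/4}$.

\subsection{Query Complexity Lower Bound}
A random $d$-linear form in $d$ blocks of $K\approx\eps^{-2/d}$ variables has $K^d\approx\eps^{-2}$ coefficients of magnitude about $\eps$. Each coefficient is the effect of deleting one token from every block. An oracle call reveals only $O(K)$ linear measurements of the coefficients, so about $K^{d-1}$ calls are needed.

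\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\bm1_D$ for the indicator vector of $D$. For an order-$r$ tensor $T$, the expression $T[\bm x_1\otimes\dots\otimes\bm x_r]$ is its contraction with the given vectors, without conjugation, and $\norm T_F$ is the Euclidean norm of its entries. For a random variable $Y$, let $\norm Y_{L^2}=(\E|Y|^2)^{1/2}$. Unless stated otherwise, $\Ot$ hides powers of $\log(1/\eps)$.

\subsection{Arithmetic Circuits and Computation}
We use the model of \cite{Gun26,LMVZ26}. An arithmetic circuit is a directed acyclic graph whose sources are inputs or complex constants and whose other vertices are sum or product gates. Its size is the largest of its numbers of inputs, outputs, and edges. At a constant-factor cost, every gate has two incoming edges. Arithmetic operations, memory accesses, and random draws take unit time. If $\phi$ is real-valued on $[0,1]^n$, its Taylor tensors are real and symmetric, and $\phi(\bm x)=\sum_{r\ge0}T^{(r)}[\bm x^{\otimes r}]$.

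Our algorithm reads only the Taylor coefficients of degree $O(\log(1/\eps))$. Analytic gates, such as the exponentials and reciprocals in softmax, can therefore be replaced by their local Taylor polynomials, at a logarithmic cost in size.

\begin{proposition}[Backward Differentiation; \cite{BS83}]\label{prop:backprop}
From a scalar-valued circuit $f$ one can construct, in linear time, a circuit of size $O(\size(f))$ that computes $f$ and $\nabla f$.
\end{proposition}

\section{The Toolkit}
Section~\ref{sec:stability} recalls stability and the Gaussian estimator. Section~\ref{sec:nested} reduces a tensor to small cores, and Section~\ref{sec:middle} computes such cores from a circuit.

\subsection{Stability and Gaussian Sketches}\label{sec:stability}

\begin{definition}[Stability; \cite{Gun26}]
For $\alpha:(0,\infty)\to[0,\infty]$, a circuit is \emph{$\alpha$-stable} if its Taylor tensors satisfy $\norm{T^{(r)}}_F\le\alpha(B)/B^r$ whenever $B>0$ and $r\ge1$.
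\end{definition}

In particular, for every $B>0$, $r\ge1$, and $\bm x\ne\bm0$,
\begin{equation}\label{eq:decay}
 \norm{T^{(r)}}_F\norm{\bm x}_2^r\le B^{-r}\alpha(B\norm{\bm x}_2).
\end{equation}

\begin{proposition}[Gaussian Sketches; {\cite[Lemma~4.2]{LMVZ26}}, after \cite{Gun26}]\label{prop:gaussian}
Let $T$ be a real symmetric tensor of order $r$, let $\bm x\in\R^n$, and let $\bm g\sim\mathcal{CN}(0,I_n)$. Then $Y=T[\bm g^{\otimes r}](\bm g^\dagger\bm x)^r/r!$ satisfies
\[
 \E Y=T[\bm x^{\otimes r}],\qquad \norm Y_{L^2}\le2^r\norm T_F\norm{\bm x}_2^r.
\]
\end{proposition}

The values $T^{(r)}[\bm g^{\otimes r}]$ for $r\le N$ are the coefficients of $\phi(z\bm g)$ modulo $z^{N+1}$. They can be computed in $O(\size(\phi)N^2)$ operations.

\subsection{Nested Hash Sketches}\label{sec:nested}

\begin{definition}[Nested Hash]
A \emph{nested hash of depth $J$} consists of independent uniform signs $\sigma_i\in\{\pm1\}$ and strings $h(i)\in\{0,1\}^J$, for $i\in[n]$. For $0\le j\le J$, define $H_j\in\R^{2^j\times n}$ by
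\[
 (H_j\bm x)_b=\sum_{i:\ h(i)\text{ begins with }b}\sigma_ix_i,\qquad b\in\{0,1\}^j.
\]
Its \emph{increments} are
\[
 \Delta_0=H_0^\top H_0,\qquad
 \Delta_j=H_j^\top H_j-H_{j-1}^\top H_{j-1}\quad(1\le j\le J),\qquad
 \Delta_{J+1}=I-H_J^\top H_J.
\]
Finally, let $\bm z_0(\bm x)=H_0\bm x$. For $1\le j\le J$, let $\bm z_j(\bm x)_b=-(H_j\bm x)_{b'}$, where $b'$ is $b$ with its last bit flipped.
\end{definition}

The increments sum to $I$. The next lemma shows that they decay and that each one up to level $J$ factors through its own hash matrix.

\begin{lemma}[Increments]\label{lem:increments}
For all $\bm u,\bm x\in\R^n$, the following hold.
\begin{enumerate}[(i)]
\item $\Delta_j\bm x=H_j^\top\bm z_j(\bm x)$ for $0\le j\le J$.
\item $\E(\bm u^\top\Delta_j\bm x)^2\le4\cdot2^{-j}\norm{\bm u}_2^2\norm{\bm x}_2^2$ for $0\le j\le J+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $(i,k)$ entry of $H_j^\top H_j$ is $\sigma_i\sigma_k$ if $h(i)$ and $h(k)$ agree on their first $j$ bits, and zero otherwise. Hence, for $j\ge1$, the matrix $\Delta_j$ has zero diagonal and off-diagonal entries $-\sigma_i\sigma_k\chi_{ik}$. Here $\chi_{ik}$ indicates that the longest common prefix of $h(i)$ and $h(k)$ has length exactly $j-1$. This proves (i), whose case $j=0$ is immediate.

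For (ii), note that $\E\chi_{ik}$ equals $2^{-j}$ if $j\le J$ and $2^{-J}$ if $j=J+1$. The products $\sigma_i\sigma_k$ with $i<k$ are orthonormal and independent of $h$. Thus, for $j\ge1$,
\[
 \E(\bm u^\top\Delta_j\bm x)^2
 =\sum_{i<k}\E\chi_{ik}\,(u_ix_k+u_kx_i)^2
 \le2^{1-j}\cdot2\norm{\bm u}_2^2\norm{\bm x}_2^2.
\]
For $j=0$, the second moment is $(\bm u^\top\bm x)^2+\sum_{i<k}(u_ix_k+u_kx_i)^2\le3\norm{\bm u}_2^2\norm{\bm x}_2^2$.
\end{proof}

Now let $T$ be a real tensor of order $r$. Draw $r$ independent nested hashes of depth $J$, and distinguish them by an extra subscript $t\in[r]$. For a vector $\bm j=(j_1,\dots,j_r)$ of nonnegative integers with $|\bm j|=\sum_tj_t\le J$, define the \emph{core}
\[
 C_{\bm j}=(H_{1,j_1}\otimes\dots\otimes H_{r,j_r})\,T\in\R^{2^{j_1}\times\dots\times2^{j_r}}.
\]
Our estimator of $T[\bm x^{\otimes r}]$ is
\begin{equation}\label{eq:estimator}
 Z_r(\bm x)=\sum_{|\bm j|\le J}C_{\bm j}\bigl[\bm z_{1,j_1}(\bm x)\otimes\dots\otimes\bm z_{r,j_r}(\bm x)\bigr].
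\end{equation}

\begin{proposition}[Sparse-Grid Estimator]\label{prop:grid}
Fix $\eta\in(0,1/2)$ and let $\Lambda=(1-2^{-\eta})^{-1}$. There are at most $\Lambda^r2^{\eta J}$ cores, each with at most $2^J$ entries. For every $\bm x\in\R^n$,
\[
 \norm{Z_r(\bm x)-T[\bm x^{\otimes r}]}_{L^2}
 \le(2\Lambda)^r\,2^{-(1/2-\eta)J}\,\norm T_F\norm{\bm x}_2^r.
\]
\end{proposition}

\begin{proof}
The sum of $2^{-\eta|\bm j|}$ over all nonnegative integer vectors $\bm j$ is $\Lambda^r$. Each core contributes at least $2^{-\eta J}$ to this sum, which gives the count.

For $\bm j\in\{0,\dots,J+1\}^r$, put
\[
 Y_{\bm j}=T[\Delta_{1,j_1}\bm x\otimes\dots\otimes\Delta_{r,j_r}\bm x].
\]
Since the increments sum to $I$, we have $\sum_{\bm j}Y_{\bm j}=T[\bm x^{\otimes r}]$. By Lemma~\ref{lem:increments}(i), $Z_r(\bm x)$ is the part of this sum with $|\bm j|\le J$.

By Lemma~\ref{lem:increments}(ii), the second-moment matrix of $\Delta_{t,j_t}\bm x$ has operator norm at most $4\cdot2^{-j_t}\norm{\bm x}_2^2$. By independence, the second-moment matrix of the tensor product is the Kronecker product of these $r$ matrices. Therefore
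\[
 \norm{Y_{\bm j}}_{L^2}\le2^r\,2^{-|\bm j|/2}\norm T_F\norm{\bm x}_2^r.
\]
The result follows from Minkowski's inequality and
\[
 \sum_{|\bm j|>J}2^{-|\bm j|/2}\le2^{-(1/2-\eta)J}\sum_{\bm j}2^{-\eta|\bm j|}\le2^{-(1/2-\eta)J}\Lambda^r.\qedhere
\]
\end{proof}

\subsection{Meet-in-the-Middle Differentiation}\label{sec:middle}
We need the following subroutine, which is proved in Appendix~\ref{app:triple}.

\begin{lemma}[Sums of Rank-One Tensors]\label{lem:triple}
Let $K_1,K_2,K_3\le X$ and $K_1K_2K_3\le X^2$. Given $\bm p_v\in\C^{K_1}$, $\bm q_v\in\C^{K_2}$, and $\bm u_v\in\C^{K_3}$ for $v\in[s]$, the tensor $\sum_v\bm p_v\otimes\bm q_v\otimes\bm u_v$ can be computed in $O(sX^{1.249}+X^{O(1)})$ operations.
\end{lemma}

From now on, let $\gamma=1.249/2=0.6245$.

\begin{theorem}[Mixed Derivatives]\label{thm:mixed}
Let $f$ be a scalar-valued circuit whose inputs form blocks $\bm y_t\in\C^{K_t}$ for $t\in[r]$, and let $M=K_1\cdots K_r$. The $M$ derivatives
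\[
 \frac{\partial^rf}{\partial y_{1,k_1}\cdots\partial y_{r,k_r}}(\bm0),\qquad k_t\in[K_t],
\]
can be computed exactly in $O\bigl(3^r(\size(f)M^{\gamma}+M^{O(1)})\bigr)$ operations. The implied constants are absolute.
\end{theorem}

\begin{proof}
We work in an algebra in which the terms we discard multiply to zero, and then correct for them using backpropagation.

\smallskip\noindent\emph{Light and Heavy Parts.}
Let $\mathcal A$ be the polynomial ring in the inputs, modulo all products of two variables from the same block, including squares. Then $\mathcal A=\bigoplus_{S\subseteq[r]}\mathcal A_S$, where $\mathcal A_S$ is spanned by the monomials with one variable from each block in $S$. Its dimension is $K_S=\prod_{t\in S}K_t$. We write $a_S$ for the component of $a\in\mathcal A$ in $\mathcal A_S$. The required derivatives are the coefficients of $f_{[r]}$.

Call $S$ \emph{heavy} if $K_S>\sqrt M$ and \emph{light} otherwise. Let $\mathcal I$ be the sum of the spaces $\mathcal A_S$ with $S$ heavy. Supersets of heavy sets are heavy, so $\mathcal I$ is an ideal. Two heavy sets cannot be disjoint, so
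\begin{equation}\label{eq:square-zero}
 \mathcal I^2=0.
\end{equation}
Let $\widetilde a$ be the sum of the light components of $a$. An operation in $\mathcal A/\mathcal I$ costs $O(3^r\sqrt M)$, since there are $3^r$ ordered pairs of disjoint sets and only pairs with a light union matter. If $M=1$, then $\mathcal I=0$ and evaluating the circuit in $\mathcal A$ proves the theorem. Assume $M>1$, so that $[r]$ is heavy.

\smallskip\noindent\emph{The Two Passes.}
Let $f_v$ be the polynomial computed at vertex $v$. Form a circuit $F(\bm y,\bm\tau)$ by adding a new input $\tau_v$ to the value of every vertex $v$ before that value is used or output. Define
\[
 a_v(\bm y)=\frac{\partial F}{\partial\tau_v}(\bm y,\bm0).
\]
By Proposition~\ref{prop:backprop}, one circuit of size $O(\size(f))$ computes all $f_v$ and $a_v$. Evaluating it in $\mathcal A/\mathcal I$ gives all $\widetilde f_v$ and $\widetilde a_v$ in $O(3^r\size(f)\sqrt M)$ operations.

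\smallskip\noindent\emph{The Correction.}
Define the residual at $v$ by
\[
 e_v=\begin{cases}
 f_v-\widetilde f_v,&v\text{ is a source},\\
 (\widetilde f_u\circ\widetilde f_{u'})-\widetilde f_v,&v\text{ applies }\circ\in\{+,\times\}\text{ to }u,u'.
 \end{cases}
\]
Every $e_v$ lies in $\mathcal I$. Evaluate $F$ in $\mathcal A$ with $\tau_v=-e_v$. By induction in topological order, vertex $v$ passes on the value $\widetilde f_v$, so the output is $\widetilde f$. On the other hand, by \eqref{eq:square-zero}, all terms of $F$ of degree at least two in $\bm\tau$ vanish, and $a_ve_v=\widetilde a_ve_v$. Hence
\begin{equation}\label{eq:correction}
 f=\widetilde f+\sum_v\widetilde a_v\,e_v\qquad\text{in }\mathcal A.
\end{equation}

\smallskip\noindent\emph{The Top Component.}
We extract the component $[r]$ of \eqref{eq:correction} without forming the residuals. The term $\widetilde f$ contributes nothing, and $e_v=0$ at constants and sum gates. At an input vertex, $e_v$ is zero or a single variable, so that vertex adds at most $\sqrt M$ known coefficients to the answer.

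At a product gate $v$ with incoming vertices $u,u'$, the residual is the heavy part of $\widetilde f_u\widetilde f_{u'}$. The product gates therefore contribute
\begin{equation}\label{eq:triples}
 \sum_{(S_1,S_2,S_3)}\ \sum_{v=u\times u'}(f_u)_{S_1}\otimes(f_{u'})_{S_2}\otimes(a_v)_{S_3}.
\end{equation}
The outer sum is over ordered partitions of $[r]$, with empty parts allowed, in which $S_1$ and $S_2$ are light and $S_1\cup S_2$ is heavy. Then $S_3$ is light as well, so all three factors are known. There are at most $3^r$ such partitions. Applying Lemma~\ref{lem:triple} with $X=\sqrt M$ to each inner sum completes the proof.
\end{proof}

Applied to $f(\bm w+\bm y_1+\dots+\bm y_r)$, Theorem~\ref{thm:mixed} computes the full tensor $D^rf(\bm w)$. This gives the bound stated in the introduction.

\section{Subset Attribution}

\subsection{The Subset Attribution Problem}
A scheme has two procedures. \textsc{Sketch} receives a circuit $\phi$ that is real-valued on $[0,1]^n$. \textsc{Predict} receives the sketch and a vector $\bm x\in\R^n$, and estimates $\phi(\bm x)$ without access to the circuit. Deleting $D$ corresponds to $\bm x=\bm1_D$. Neither procedure is told $\alpha$.

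\subsection{Our Attribution Algorithm}\label{sec:algorithm}

\begin{theorem}[Subset Attribution]\label{thm:main}
There is an absolute constant $B_0>4$ with the following property. Fix $B>2$ and let
\[
 \theta=\begin{cases}
 5/4,&B\ge B_0,\\
 \max\{1.9,\ 2-0.06\log_2(B/2)\},&B<B_0.
 \end{cases}
\]
For all $\eps,\delta\in(0,1/2)$, there is a randomized scheme with the following guarantees, whose implied constants depend only on $B$.
\begin{enumerate}[(i)]
\item \textsc{Sketch} takes $\Ot\bigl((\size(\phi)\,\eps^{-\theta}+\eps^{-O(1)})\log(1/\delta)\bigr)$ operations.
\item If $\phi$ is $\alpha$-stable, then for each nonzero $\bm x\in\R^n$, with probability at least $1-\delta$,
\[
 |\widehat\phi(\bm x)-\phi(\bm x)|\le\eps\,\alpha(B\norm{\bm x}_2).
\]
\item The sketch consists of $\Ot((n\eps^{-\theta}+\eps^{-3})\log(1/\delta))$ numbers. If $\bm x$ has $d$ nonzero entries, \textsc{Predict} takes $\Ot((d\eps^{-\theta}+\eps^{-3})\log(1/\delta))$ operations. For $B\ge B_0$, both terms $\eps^{-3}$ improve to $\eps^{-2.001}$.
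\end{enumerate}
\end{theorem}

By a union bound, an extra factor $O(d\log n)$ makes the sketch accurate for all sets of size at most $d$ simultaneously.

\paragraph{Algorithm Description.}
We split the Taylor degrees at two thresholds $R\le N$. For $r\le R$, we use the sparse-grid estimator and compute its cores by Theorem~\ref{thm:mixed}. For $R<r\le N$, stability has already made the tensors small, so far fewer than $\eps^{-2}$ Gaussian sketches suffice. We ignore the degrees above $N$.

\paragraph{Pseudocode.}
Algorithm~\ref{alg:main} describes one repetition. The scheme returns the median of $O(\log(1/\delta))$ independent repetitions.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Subset Attribution}\label{alg:main}
\KwIn{The circuit $\phi$; degree thresholds $R\le N$, depth $J$, and sample count $m$.}
\textsc{Sketch}: store $\phi(\bm0)$.\;
\For{$r=1,\dots,R$}{
 Draw and store $r$ independent nested hashes of depth $J$.\;
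 \For{every $\bm j$ with $|\bm j|\le J$}{
  Apply Theorem~\ref{thm:mixed} to $f(\bm y_1,\dots,\bm y_r)=\phi\bigl(\sum_tH_{t,j_t}^\top\bm y_t\bigr)$.\;
  Divide the result by $r!$ and store it as the core $C_{\bm j}$ of $T^{(r)}$.\;
 }
}
Draw and store independent $\bm g_1,\dots,\bm g_m\sim\mathcal{CN}(0,I_n)$.\;
Compute and store $T^{(r)}[\bm g_k^{\otimes r}]$ for $k\in[m]$ and $R<r\le N$.\;
\textsc{Predict}$(\bm x)$: with $Z_r$ as in \eqref{eq:estimator}, return
\[
 \widehat\phi(\bm x)=\phi(\bm0)+\sum_{r=1}^RZ_r(\bm x)
 +\sum_{r=R+1}^N\frac1m\sum_{k=1}^m\operatorname{Re}\frac{T^{(r)}[\bm g_k^{\otimes r}](\bm g_k^\dagger\bm x)^r}{r!}.
\]
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We bound the error and the cost in terms of two constants $\eta\in(0,1/2)$ and $\rho\in(0,1)$, and choose these at the end. Put
\[
 \ell=\log_2\frac1\eps,\qquad
 \Lambda=\frac1{1-2^{-\eta}},\qquad
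 \xi=\rho\log_2(3\Lambda),\qquad
 \lambda=\frac{1+\xi}{1/2-\eta},\qquad
 \kappa=\rho\log_2\frac B2.
\]
Run Algorithm~\ref{alg:main} with
\[
 R=\lfloor\rho\ell\rfloor,\qquad N=\lceil\ell\rceil,\qquad
 J=\lceil\lambda\ell\rceil,\qquad m=\lceil\eps^{-2+2\kappa}\rceil.
\]
These choices give
\begin{equation}\label{eq:parameters}
 (3\Lambda)^R\le\eps^{-\xi},\qquad
 2^{-(1/2-\eta)J}\le\eps^{1+\xi},\qquad
 (2/B)^{R+1}\le\eps^{\kappa}.
\end{equation}

\smallskip\noindent\emph{Estimation Error.}
By the chain rule, the mixed derivative tensor of $f$ in Algorithm~\ref{alg:main} is $(H_{1,j_1}\otimes\dots\otimes H_{r,j_r})D^r\phi(\bm0)=r!\,C_{\bm j}$. The stored cores are therefore correct.

Write $A=\alpha(B\norm{\bm x}_2)$, which we may assume is finite. By Proposition~\ref{prop:grid}, \eqref{eq:decay}, and \eqref{eq:parameters}, the degrees $1\le r\le R$ contribute $L^2$ error at most
\[
 \sum_{r=1}^R\Bigl(\frac{2\Lambda}B\Bigr)^r\eps^{1+\xi}A
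 \le\Lambda^R\eps^{1+\xi}A\sum_{r\ge1}\Bigl(\frac2B\Bigr)^r
 \le\frac2{B-2}\,\eps A.
\]
By Proposition~\ref{prop:gaussian}, the degrees $R<r\le N$ contribute at most
\[
 \frac A{\sqrt m}\sum_{r>R}\Bigl(\frac2B\Bigr)^r
 \le\eps^{1-\kappa}A\cdot\frac B{B-2}\,\eps^\kappa
 =\frac B{B-2}\,\eps A.
\]
The omitted degrees contribute at most $\sum_{r>N}B^{-r}A\le2^{-N}A\le\eps A$. Adding the three bounds gives
\[
 \norm{\widehat\phi(\bm x)-\phi(\bm x)}_{L^2}\le\frac{2B}{B-2}\,\eps A.
\]

\smallskip\noindent\emph{Failure Probability.}
By Markov's inequality applied to the squared error, one repetition has error at most $\frac{4B}{B-2}\eps A$ with probability at least $3/4$. By Hoeffding's inequality, the median of $O(\log(1/\delta))$ repetitions satisfies this bound with probability at least $1-\delta$. Rescaling $\eps$ by a constant proves (ii).

\smallskip\noindent\emph{Time and Space.}
Each input of $\phi$ is a signed sum of $r$ inputs of $f$. Since $n\le\size(\phi)$, we have $\size(f)=O(r\size(\phi)+2^J)$. By Proposition~\ref{prop:grid} and Theorem~\ref{thm:mixed}, the cores of one repetition cost
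\[
 \sum_{r=1}^R\Lambda^r2^{\eta J}\cdot O\Bigl(3^r\bigl(r\size(\phi)2^{\gamma J}+2^{O(J)}\bigr)\Bigr)
 =\Ot\bigl(\size(\phi)\,\eps^{-\theta_1}\bigr)+\eps^{-O(1)}
\]
operations, where $\theta_1=(\gamma+\eta)\lambda+\xi$. They have $\Ot(\eps^{-\theta_2})$ entries in total, where $\theta_2=(1+\eta)\lambda+\xi$. The hashes take $\Ot(n)$ space. Forming the vectors $\bm z_{t,j}(\bm x)$ and contracting them with the cores takes $\Ot(d+\eps^{-\theta_2})$ operations. The Gaussian sketches take $\Ot(\size(\phi)m)$ operations to compute, $\Ot(nm)$ space to store, and $\Ot(dm)$ operations to use.

\smallskip\noindent\emph{Choice of Constants.}
First take $\eta=10^{-4}$ and choose $\rho$ so that $\xi=10^{-4}$. Then
\[
 \lambda<2.00061,\qquad\theta_1<1.2497,\qquad\theta_2<2.001.
\]
For this $\rho$, let $B_0=2^{1+1/(2\rho)}$. If $B\ge B_0$, then $\kappa\ge1/2$ and $m\le\lceil1/\eps\rceil$. This proves (i) and (iii) for $B\ge B_0$.

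For $B<B_0$, take $\eta=0.025$ and $\rho=0.03$. Then
\[
 \Lambda<58.3,\qquad\xi<0.224,\qquad\lambda<2.577,\qquad\theta_1<1.9,\qquad\theta_2<3.
\]
Here $2-2\kappa=2-0.06\log_2(B/2)\le\theta$, so $m=O(\eps^{-\theta})$. This proves the remaining case.
\end{proof}

\paragraph{Smaller Additive Terms.}
Lemma~\ref{lem:triple} is used only to evaluate \eqref{eq:triples}, and other methods give other tradeoffs. Let $B\ge B_0$ and let $\delta$ be constant. Suppose that $s_\times\ge1$ product gates of $\phi$ have two nonconstant factors. Only these gates contribute to \eqref{eq:triples}, and direct evaluation costs $O(3^rM)$ for each. With no fast matrix multiplication at all, the same calculation then gives sketching time
\[
 \Ot\bigl(\size(\phi)\,\eps^{-1.001}+s_\times\,\eps^{-2.001}\bigr).
\]
Thus layers with fixed weight matrices are processed at nearly the LOO rate. Alternatively, the bound \eqref{eq:four-thirds} in Appendix~\ref{app:triple} gives time $\Ot(\size(\phi)\,\eps^{-1.34}+\eps^{-2.67})$ for every circuit.

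\subsection{Query Complexity Lower Bound}
We now show that the speedup in Theorem~\ref{thm:main} requires access to the circuit.

\begin{definition}[Oracle Access; {\cite[Definition~5.3]{LMVZ26}}]
A query consists of $\bm w,\bm g\in\C^n$ and an integer $N\ge1$, chosen adaptively. Its response consists of $\phi(\bm w)$ and the vectors
\[
 D_{\bm g}^k\nabla\phi(\bm w)=\frac{\partial^k}{\partial z^k}\nabla\phi(\bm w+z\bm g)\Big|_{z=0},\qquad0\le k\le N.
\]
The values $\phi(\bm0)$ and $\nabla\phi(\bm0)$ are given at no cost.
\end{definition}

\begin{theorem}[Oracle Query Lower Bound]\label{thm:lower}
Fix $d\ge2$. Let $\eps\le1/80$ and $n\ge d\,\eps^{-2/d}$. Suppose that a randomized procedure makes at most $q$ oracle queries and then outputs an estimate $\widehat L_D$ for every set $D$ of size $d$. Suppose that
\[
 \Pr\bigl(|\widehat L_D-\phi(\bm1_D)|\le\eps\bigr)\ge\frac23
\]
for every such $D$ and every real homogeneous polynomial $\phi$ of degree $d$ with $\norm{T^{(d)}}_F\le1$. Then $q=\Omega_d(\eps^{-2+2/d})$.
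\end{theorem}

These polynomials are $\alpha$-stable with $\alpha(B)=B^d$, so the bound applies at every constant radius. It holds for every circuit that computes them, however large. Since $d$ is arbitrary, no oracle algorithm meets the guarantee of Theorem~\ref{thm:main}(ii) with $\Ot(\eps^{-\theta})$ queries for any $\theta<2$. The proof uses Gaussian conditioning, as in \cite{ACD24,LMVZ26}.

\begin{proof}
Let $K=\lfloor(80\eps)^{-2/d}\rfloor\ge1$, and arrange $dK$ of the inputs in $d$ blocks of size $K$. Let $A\in\R^{K^d}$ have independent standard Gaussian entries, and set
\[
 \phi(\bm w)=\frac1{4K^{d/2}}\sum_{i_1,\dots,i_d\in[K]}A_{i_1,\dots,i_d}\,w_{1,i_1}\cdots w_{d,i_d}.
\]
Symmetrization does not increase the Frobenius norm, and $\E\norm A_F^2=K^d$. By Markov's inequality, $\norm{T^{(d)}}_F\le1$ with probability at least $15/16$. If $D$ has one token in each block, then $4K^{d/2}\phi(\bm1_D)$ is an entry of $A$, and $4K^{d/2}\eps\le1/20$. The procedure therefore estimates a uniformly random entry of $A$ to within $1/20$ with probability at least $\frac23\cdot\frac{15}{16}=\frac58$.

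The vector $D_{\bm g}^k\nabla\phi(\bm w)$ vanishes for $k\ge d$ and is supported on the $dK$ chosen inputs otherwise. Separating real and imaginary parts, a response consists of at most $2(1+d^2K)\le4d^2K$ real linear functionals of $A$. These functionals are determined by the query.

Condition on the internal randomness and all the responses. Then $A$ is Gaussian with covariance $I-Q$, where $Q$ is the orthogonal projector onto the span of the revealed functionals. This follows by induction on the functionals: each is fixed given the earlier responses, and conditioning on its value removes from the covariance its component orthogonal to the earlier functionals.

Suppose $q\le K^{d-1}/(16d^2)$. Then $\tr Q\le K^d/4$, so at least half of the entries of $A$ have conditional variance at least $1/2$. Such an entry has conditional density at most $1/\sqrt\pi$. Its estimate is fixed by the conditioning, and is within $1/20$ with probability at most $0.1/\sqrt\pi<0.06$. The success probability for a random entry is thus at most $0.53<5/8$, a contradiction. Hence $q>K^{d-1}/(16d^2)=\Omega_d(\eps^{-2+2/d})$.
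\end{proof}

The sparse-grid estimator shows that this exponent is exact for polynomials of degree $d$.

\begin{proposition}[Matching Oracle Bound]
For fixed $d\ge2$ and $\zeta>0$, the guarantee in Theorem~\ref{thm:lower} can be achieved with $O(\eps^{-2+2/d-\zeta})$ nonadaptive queries.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:grid}, it suffices to compute the at most $(J+1)^d$ cores of $T^{(d)}$ for some $J$ with $2^J=O(\eps^{-1/(1/2-\eta)})$. Consider a core whose largest level is, say, $j_1$. There are at most $2^{J(1-1/d)}$ ways to choose a row $\bm u_t$ of $H_{t,j_t}$ for each $t\ge2$. For each choice, polarization writes $T^{(d)}[\cdot,\bm u_2\otimes\dots\otimes\bm u_d]$ as a linear combination of the $2^{d-1}$ vectors $D_{\bm g}^{d-1}\nabla\phi(\bm0)$ with $\bm g=\pm\bm u_2\pm\dots\pm\bm u_d$. Multiplying the results by $H_{1,j_1}$ gives the core. Taking $\eta$ small enough proves the bound.
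\end{proof}

\subsection{A Barrier at Exponent One}
Automatic differentiation computes an $n\times n$ Hessian with $n$ passes through the circuit. An exponent $\theta<1$ would improve on this for all large circuits, whether stable or not.

\begin{proposition}[Hessians from Sketches]\label{prop:hessian}
Suppose a scheme satisfies parts (i) and (ii) of Theorem~\ref{thm:main} for some $B>2$ and $\theta>0$, and predicts in time $\poly(n/\eps)\log(1/\delta)$. Then the Hessian at $\bm0$ of any circuit $f$ that is real-valued on $[0,1]^n$ can be computed to relative Frobenius error $2^{-k}$, with probability at least $2/3$, in $\Ot\bigl(k(\size(f)n^\theta+\poly(n))\bigr)$ operations. Here $\Ot$ hides powers of $\log(nk)$.
\end{proposition}

\begin{proof}
The quadratic part $\bm w^\top A\bm w$ of $f$, with $A$ symmetric, has a circuit of size $O(\size(f))$, obtained by evaluating $f(z\bm w)$ modulo $z^3$. Maintain a real symmetric estimate $\widehat A$, initially zero, and let $E=A-\widehat A$. The function $\psi(\bm w)=\bm w^\top E\bm w$ has a circuit of size $O(\size(f)+n^2)$ and is $\alpha$-stable with $\alpha(b)=b^2\norm E_F$.

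Sketch $\psi$ with $\eps=1/(2B^2n)$ and $\delta=1/(3kn^2)$. For the standard basis vectors $\bm e_i$,
\[
 E_{ii}=\psi(\bm e_i),\qquad 4E_{ij}=\psi(\bm e_i+\bm e_j)-\psi(\bm e_i-\bm e_j)\quad(i<j).
\]
These $n^2$ predictions estimate every entry of $E$ to within $\norm E_F/(2n)$. Adding the estimates to $\widehat A$ at least halves $\norm E_F$. Repeat $k$ times with fresh randomness.
\end{proof}

\appendix
\section{Sums of Rank-One Tensors}\label{app:triple}
This appendix proves Lemma~\ref{lem:triple}. Apart from the symbols in that lemma, its notation is local.

Let $\omega(x,y,z)$ be the exponent of multiplying an $X^x\times X^y$ matrix by an $X^y\times X^z$ matrix over $\C$. This function is symmetric, nondecreasing, continuous, and convex~\cite{LR83}. By rounding shapes up to a finite grid, the cost is $X^{\omega(x,y,z)+o(1)}$ uniformly over any bounded set of shapes.

\begin{proposition}[Rectangular Products; {\cite[Theorem~1.1]{Uzn26}}]\label{prop:rectangular}
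For all $x,y,z>0$,
\[
 \omega(x,y,z)\le W(x,y,z):=\frac{x+y+z}2+\frac14\Bigl(\frac{xy}z+\frac{yz}x+\frac{zx}y\Bigr).
\]
\end{proposition}

When $z\le xy/(x+y)$, the cited theorem gives the bound $x+y$, which is at most $W(x,y,z)$.

We have $W(x,h,x)=h+x+x^2/(4h)$. Cutting the inner dimension into blocks of length $X^{1000}$ gives the following consequence.
\begin{quote}
$(\ast)$ A matrix product with outer dimensions $O(X^{1.248})$ and inner dimension $t$ costs $O(tX^{1.2485}+X^{O(1)})$ operations.
\end{quote}

The next lemma stores many scalar products in the trace of one matrix product. It is the construction of Ruzsa and Szemer\'edi~\cite{RS78}.

\begin{lemma}[Packing]\label{lem:packing}
For $m\ge3$, there are $\mu=m^{2-o(1)}$ triples $(x_e,y_e,z_e)\in[m]^3$ with the following property. Let $E_{x,y}$ denote the $m\times m$ matrix units. For all scalars $p_e,q_e,u_e$, the matrices
\[
 P=\sum_ep_eE_{x_e,y_e},\qquad Q=\sum_eq_eE_{y_e,z_e},\qquad R=\sum_eu_eE_{z_e,x_e}
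\]
satisfy $\tr(PQR)=\sum_ep_eq_eu_e$.
\end{lemma}

\begin{proof}
Behrend~\cite{Beh46} constructs a set $\mathcal B\subseteq[\lfloor m/3\rfloor]$ of size $m^{1-o(1)}$ with no nontrivial three-term progression. Take the triples $(x,x+t,x+2t)$ with $x\in[\lfloor m/3\rfloor]$ and $t\in\mathcal B$. The monomial $p_eq_fu_g$ occurs in the trace exactly when $y_e=y_f$, $z_f=z_g$, and $x_g=x_e$. These equations imply $t_e+t_f=2t_g$. Hence $t_e=t_f=t_g$, and then $e=f=g$.
\end{proof}

The last ingredient is an asymmetric version of Hrube\v s's construction~\cite{Hru24}. Let $\nu$ be a positive multiple of $40$, and let $m=2^{\nu/2}$. Let $\mathcal S$ be the family of subsets of $[\nu]$ of size $k=0.4\nu$. Let $\mathcal U_1$ and $\mathcal U_2$ be the families of subsets of size at most $k_1=0.225\nu$ and at most $k_2=0.175\nu$, respectively.

\begin{lemma}[Anticommutation Identity]\label{lem:clifford}
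There are $m\times m$ matrices $\Gamma_S$ for $S\in\mathcal S$, each a scalar multiple of a tensor product of Pauli matrices, and scalars $\beta_j,\beta'_j$, such that for all $S,S'\in\mathcal S$,
\[
 \mathbf 1[S=S']\,I
 =\sum_{\substack{U\in\mathcal U_1\\U\subseteq S\cap S'}}\beta_{|U|}\,\Gamma_S\Gamma_{S'}
 +\sum_{\substack{U\in\mathcal U_2\\U\subseteq S\cap S'}}\beta'_{|U|}\,\Gamma_{S'}\Gamma_S.
\]
\end{lemma}

\begin{proof}
Let $\mathsf I,\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices. For $t\in[\nu/2]$, put
\[
 \Gamma_{2t-1}=\mathsf Z^{\otimes(t-1)}\otimes\mathsf X\otimes\mathsf I^{\otimes(\nu/2-t)},\qquad
 \Gamma_{2t}=\mathsf Z^{\otimes(t-1)}\otimes\mathsf Y\otimes\mathsf I^{\otimes(\nu/2-t)}.
\]
These $\nu$ matrices square to $I$ and anticommute pairwise. Let $\Gamma_S$ be the product of $\Gamma_i$ over $i\in S$, in increasing order. Since $4$ divides $k$,
\[
 \Gamma_S^2=I,\qquad\Gamma_{S'}\Gamma_S=(-1)^{|S\cap S'|}\Gamma_S\Gamma_{S'}.
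\]
Consider the sequences $L_1(j)+(-1)^jL_2(j)$, where $L_1,L_2$ are polynomials of degrees at most $k_1,k_2$. They are exactly the solutions of the linear recurrence with characteristic polynomial $(z-1)^{k_1+1}(z+1)^{k_2+1}$. This recurrence has order $k+2$, so its first $k+1$ values can be prescribed. Choose $L_1,L_2$ with
\[
 L_1(j)+(-1)^jL_2(j)=\mathbf 1[j=k],\qquad0\le j\le k.
\]
Write $L_1(j)=\sum_{i\le k_1}\beta_i\binom ji$ and $L_2(j)=\sum_{i\le k_2}\beta_i'\binom ji$. With $j=|S\cap S'|$, the right side of the claimed identity is $(L_1(j)+(-1)^jL_2(j))\Gamma_S\Gamma_{S'}$. This equals $I$ if $S=S'$ and zero otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triple}]
For bounded $X$ we compute the sum directly, so assume that $X$ is large. After reordering the factors, write $(K_1,K_2,K_3)=(X^a,X^b,X^c)$ with $a\le b\le c\le1$ and $a+b+c\le2$.

If $a+b\le1.248$, form the vectors $\bm p_v\otimes\bm q_v$. The sum is then a product of a $K_1K_2\times s$ matrix and an $s\times K_3$ matrix, and $(\ast)$ applies. So assume $a+b>1.248$. Then
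\begin{equation}\label{eq:shape}
 0.496<a\le\tfrac23,\qquad0.624<b\le c<0.752,\qquad a+b\le\tfrac43,\qquad a+c<1.376.
\end{equation}

\smallskip\noindent\emph{Indexing.}
Let $\nu$ be the largest multiple of $40$ with $2^\nu\le X^{0.45}$, so that $m^2=2^\nu=\Theta(X^{0.45})$. Since $|\mathcal S|\le m^2\le K_1$, after padding with zeros we can index the entries of $\bm p_v$ by pairs $(S,i)$, where $S\in\mathcal S$ and $i$ takes at most $2K_1/|\mathcal S|$ values.

The binary entropy function satisfies $h_2(0.4)>0.9709$, $h_2(0.225)<0.7693$, and $h_2(0.175)<0.6691$. For large $\nu$, this gives $|\mathcal U_1|\le2^{-0.2\nu}|\mathcal S|$ and $|\mathcal U_2|\le2^{-0.3\nu}|\mathcal S|$. Hence the number of pairs $(U,i)$ is
\begin{equation}\label{eq:counts}
 O(X^{a-0.09})\ \text{ for }U\in\mathcal U_1,\qquad O(X^{a-0.135})\ \text{ for }U\in\mathcal U_2.
\end{equation}

\smallskip\noindent\emph{Splitting the Sum.}
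Divide the $s$ terms into $\lceil s/\mu\rceil$ batches of $\mu=X^{0.45-o(1)}$ terms, padding the last with zeros. For each batch, apply Lemma~\ref{lem:packing} to every coordinate of the three vectors. This gives $m\times m$ matrices $P_{S,i}$, $Q_j$, and $R_l$ such that the batch contributes $\tr(P_{S',i}Q_jR_l)$ to the output entry $((S',i),j,l)$.

Insert the identity of Lemma~\ref{lem:clifford} between $Q_j$ and $R_l$ in $\tr(P_{S,i}Q_jR_l)$, and sum over $S$. By cyclicity of the trace,
\begin{equation}\label{eq:split}
 \tr(P_{S',i}Q_jR_l)
 =\sum_{\substack{U\in\mathcal U_1\\U\subseteq S'}}\beta_{|U|}\tr\bigl(V_{U,i,j}\,\Gamma_{S'}R_l\bigr)
 +\sum_{\substack{U\in\mathcal U_2\\U\subseteq S'}}\beta'_{|U|}\tr\bigl(V'_{U,i,l}\,Q_j\Gamma_{S'}\bigr),
\end{equation}
where
\[
 V_{U,i,j}=\sum_{S\in\mathcal S:\,S\supseteq U}P_{S,i}Q_j\Gamma_S,\qquad
 V'_{U,i,l}=\sum_{S\in\mathcal S:\,S\supseteq U}\Gamma_SR_lP_{S,i}.
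\]
The first sum in \eqref{eq:split} groups $P$ with $Q$, and the second groups $P$ with $R$. In each, the index $S$ has been replaced by an index $U$ that takes fewer values.

\smallskip\noindent\emph{Computing $V$ and $V'$.}
Fix a batch. For each $(U,i)$, the linear map $Q\mapsto\sum_{S\supseteq U}P_{S,i}Q\Gamma_S$ is represented by an $m^2\times m^2$ matrix. Its entries are, in some order, the entries of the $m^2$ matrices
\[
 \sum_{S\supseteq U}(P_{S,i})_{x,y}\,\Gamma_S,\qquad x,y\in[m].
\]
Each of these is given by its coefficients in the Pauli basis. The change to the standard basis is the $(\nu/2)$-th Kronecker power of a $4\times4$ matrix, and takes $O(m^2\nu)$ operations when applied one factor at a time. The same holds for the map $R\mapsto\sum_{S\supseteq U}\Gamma_SRP_{S,i}$. By \eqref{eq:counts}, forming all these maps takes $X^{a+0.81+o(1)}=O(X^{1.5})$ operations.

Stack the maps for all $(U,i)$ and apply them to all $Q_j$, respectively all $R_l$. By \eqref{eq:counts}, these are two matrix products with exponents
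\[
 \omega(a+0.36,\ 0.45,\ b)\qquad\text{and}\qquad\omega(a+0.315,\ 0.45,\ c).
\]
By \eqref{eq:shape} and $a+2b\le2$, the pair $(a,b)$ is coordinatewise at most some point of the segment from $(\frac23,\frac23)$ to $(0.496,0.752)$. By \eqref{eq:shape} and $2a+c\le2$, the same holds for $(a,c)$ and the segment from $(\frac23,\frac23)$ to $(0.624,0.752)$. By monotonicity, convexity, and Proposition~\ref{prop:rectangular}, both exponents are at most the largest of
\begin{align*}
 W(\tfrac23+0.36,\ 0.45,\ \tfrac23)&<1.6983,\\
 W(0.856,\ 0.45,\ 0.752)&<1.6136,\\
 W(0.939,\ 0.45,\ 0.752)&<1.6934.
\end{align*}
Each batch therefore costs $O(X^{1.6983})$. All batches together cost $sX^{1.2483+o(1)}+X^{O(1)}$.

\smallskip\noindent\emph{Summing over Batches.}
Each $\Gamma_{S'}$ has one nonzero entry per row and column, so forming $\Gamma_{S'}R_l$ or $Q_j\Gamma_{S'}$ takes $O(m^2)$ operations. We compute the sum over batches of $\tr(V_{U,i,j}\Gamma_{S'}R_l)$ for all $(U,i,j)$ and all $(S',l)$. This is a single matrix product whose inner dimension is $m^2\lceil s/\mu\rceil\le sX^{o(1)}+m^2$. By \eqref{eq:shape} and \eqref{eq:counts}, its outer dimensions are
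\[
 O(X^{a+b-0.09})=O(X^{1.244})\qquad\text{and}\qquad|\mathcal S|K_3\le X^{1.202}.
\]
For the second trace in \eqref{eq:split}, the outer dimensions are $O(X^{a+c-0.135})=O(X^{1.241})$ and $|\mathcal S|K_2\le X^{1.202}$. By $(\ast)$, both products cost $sX^{1.2485+o(1)}+X^{O(1)}$.

Finally, constructing the objects in Lemmas~\ref{lem:packing} and~\ref{lem:clifford} and taking the linear combinations in \eqref{eq:split} costs $X^{O(1)}$, independently of $s$. The total is $O(sX^{1.249}+X^{O(1)})$.
\end{proof}

\paragraph{A Simpler Bound.}
We can also use the first case of the proof for every shape, with the terms split into blocks of $X^{4/3}$. The pair $(a+b,c)$ is coordinatewise at most some point of the segment from $(\frac43,\frac23)$ to $(1,1)$. Moreover, $W(\frac43,\frac43,\frac23)=\frac83$ and $W(1,\frac43,1)<\frac83$. Each block thus costs $X^{8/3+o(1)}$, and the whole sum costs
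\begin{equation}\label{eq:four-thirds}
 \bigl(sX^{4/3}+X^{8/3}\bigr)X^{o(1)}
\end{equation}
operations.

\end{document}
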